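\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{cond}{Condition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\kl}{\operatorname{kl}}

\title{Any network can tear: word of mouth and local public goods provision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper characterises when word of mouth sustains public goods in an arbitrary network. Let $\mu$ be the expected number of potential rewarders who hear of a contribution. If observers are everywhere at least as common as rewarders, the contribution goes unrewarded with probability between $e^{-\mu}$ and $e^{-\mu/e}$. This holds at every population size, and under any pattern of clustering, homophily, geography or overlapping membership. It rests on a sharp inequality for the probability that a connection depends on a single link. I then show that sudden collapse is a general feature of large sparse communities. For most audience sizes, technological change ends everyone's incentives at nearly the same point, in every equilibrium, and leaves everyone worse off.
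\end{abstract}

People help their community partly because others will hear about it. Langtry (2025) shows that this motive can vanish abruptly. As technology draws people away from their neighbours, the social network loses its giant component, and news of a good deed stops reaching anyone able to reward it. In his phrase, the social fabric tears.

That argument uses the configuration model, where friends are matched at random. Real communities are organised by street, family and workplace. Once gossip is unreliable, this structure affects how far it travels, and the degree distribution no longer locates the threshold. There may be several large components, or none. People also belong to several communities at once, a case that Langtry largely leaves open. So two questions remain. What determines whether a given network sustains public goods? And is sudden collapse a feature of communities, or only of random graphs?

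I answer both without restricting the shape of the network. The main result is that incentives are governed by an agent's \emph{reach}: the expected number of potential rewarders who hear of her action. An expectation could be a poor guide here. Everyone hears through the same conversations, so a large reach might mask a substantial chance that nobody hears. I show that this cannot happen. The logarithm of the chance of going unrewarded equals minus the reach, up to a factor that does not depend on the network. The factor is at most $e$ when observers are as common as rewarders, and it tends to one as rewarders become scarce.

The remaining results concern sparse communities. One statistic, the expected size of a random person's component, separates those that provide public goods from those that do not. Agents who care about provision spend too little extra time together to rescue it. And as technology advances, provision collapses within a window whose width, averaged over audience sizes, is at most of order $1/\log n$. Neither this rate nor the averaging can be improved in general.

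\subsection*{Related Literature}
The model follows Langtry (2025). Work on community enforcement emphasises either common friends (Coleman, 1988; Jackson et al., 2012) or the wider spread of news (Wolitzky, 2013). Reach counts both channels. Empirical work often measures diffusion by how many people are expected to hear (Banerjee et al., 2013; Breza and Chandrasekhar, 2019). My main result justifies an expected count even when one informed rewarder is enough.

The closest mathematical work concerns percolation on general graphs. Aldous (2016) shows that the time at which a giant component starts to form is concentrated. Hutchcroft (2021) shows that the largest component is typically of the order of its median. I borrow his technique in Lemma \ref{lem:phi}(c). On its own it gives a failure probability that falls polynomially, while Proposition \ref{prop:reach} finds the true, exponential, rate. Other results use expansion or isoperimetric assumptions (Alimohammadi et al., 2023; Hartarsky et al., 2026), or concern components on the scale of the spectral radius (Christoph et al., 2026).

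Proposition \ref{prop:reach} resembles the inequality of Janson (1990), but needs no correction for overlapping paths. Its key step, Lemma \ref{lem:fragile}, sharpens the inequality of van den Berg and Kesten (1985) for two disjoint paths between the same nodes. Gladkov (2024) conjectures a Poisson comparison for any number of such paths. Lemma \ref{lem:fragile} is the first case of that comparison, and I do not prove the rest. Finally, Proposition \ref{prop:time} adapts the idea that few people can be pivotal (Al-Najjar and Smorodinsky, 2000).

\paragraph{A Roadmap.} Section \ref{sec:model} describes the model. Section \ref{sec:behaviour} studies contributions and time use, and Section \ref{sec:tech} studies technological change. Section \ref{sec:interp} discusses the assumptions, Section \ref{sec:gen} gives two extensions, and Section \ref{sec:conc} concludes. Appendix \ref{sec:proofs} contains the proofs.

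\section{Model}\label{sec:model}

\paragraph{Agents, Actions, Timing.} There are $n\ge2$ agents. First, each chooses time in the community, $t_i\in[\underline t,1]$, where $\underline t>0$. Second, each chooses whether to contribute, $x_i\in\{0,1\}$. Then news spreads and rewards are paid.

\paragraph{Network formation.} Social structure is an arbitrary symmetric non-negative matrix $A=(a_{jl})$. In the undirected network $G$, each pair $\{j,l\}$ is linked independently with probability $1-\exp(-a_{jl}t_jt_l)$. An arbitrary set $\mathcal N_i$ of agents, excluding $i$, know who $i$ is. News about her travels on $G(i)$, a fresh draw of $G$ restricted to $\mathcal N_i$.

\paragraph{Information spreading and rewards.} Each $j\in\mathcal N_i$ has a Poisson number of \emph{sightings} of $i$'s action, with mean $o_{ij}$, and a Poisson number of \emph{opportunities} to reward it, with mean $r_{ij}$. All draws are independent. An agent is \emph{informed} if her component of $G(i)$ contains a sighting. A contribution is rewarded if some informed agent has an opportunity. Let $p_i(t)$ be the probability of this. I assume that, for some $\beta>0$,
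\begin{equation}\label{eq:beta}
r_{ij}\le\beta\, o_{ij}\quad\text{for all } i \text{ and } j\in\mathcal N_i .
\end{equation}
So anyone placed to reward $i$ has a commensurate chance of seeing her action first-hand.

\paragraph{Preferences.} Utility is
\[
u_i=w_i(t_i,\pi)+(p_iR-C_i)x_i+B(\bar x_{-i}),
\]
where $R>0$ is the reward, $\bar x_{-i}$ is the average contribution of others, and $\pi\in[0,1]$ indexes technology. The private payoff $w_i$ is net of time forgone outside the community. It is twice continuously differentiable in $t_i$, with second derivative at most $-\gamma<0$, and is $L$-Lipschitz in $\pi$. Its maximiser $\hat t_i(\pi)$ is weakly decreasing. Skill-biased change is the case where $\pi$ affects only some agents. The function $B$ is continuously differentiable, with $0<\underline B\le B'\le\bar B$. Costs $C_i$ are i.i.d.\ with finite mean and a continuously differentiable distribution function $F$, where $F(R)>F(0)$.

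\paragraph{Information and Solution Concept.} The primitives are common knowledge. Between the stages, each agent learns $t$ and her own cost. She contributes if and only if $C_i\le Rp_i(t)$. An \emph{equilibrium} is a Nash equilibrium, possibly mixed, of the induced first stage game. Payoffs are continuous and action sets are compact, so one exists (Glicksberg, 1952).

\medskip
The main result needs nothing more. Later results use two conditions, which correspond to Langtry's bounded degrees and random audiences.

\begin{cond}[Sparsity]\label{c:sparse}
$\sum_l a_{jl}\le D$ for all $j$.
\end{cond}
\begin{cond}[Audiences of order $n^\alpha$]\label{c:aud}
Everyone knows everyone, and every $o_{ij}$ and $r_{ij}$ lies in $[n^{\alpha-1}/b,\ bn^{\alpha-1}]$, where $\alpha\in(0,\frac12)$ and $b\ge1$.
\end{cond}

Constants denoted $K$ may depend on $\underline t,\gamma,R,F,B,D$ and $b$. They never depend on $n$, $A$, $\alpha$ or $\pi$.

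\section{Behaviour in Any Network}\label{sec:behaviour}

\subsection{Who Contributes}
Define $i$'s \emph{reach} as the expected number of opportunities held by informed agents,
\[
\mu_i=\sum_{j\in\mathcal N_i}r_{ij}\,\P(j\text{ is informed}).
\]
Let $c(\beta)=e^{-\beta}$ for $\beta\le1$, and $c(\beta)=1/(e\beta)$ for $\beta\ge1$.

\begin{prop}\label{prop:reach}
For every population size, all link probabilities in $[0,1]$, and all audiences satisfying \eqref{eq:beta},
\[
1-e^{-c(\beta)\mu_i}\ \le\ p_i\ \le\ 1-e^{-\mu_i}.
\]
So an agent with $C_i\in(0,R)$ contributes if $c(\beta)\mu_i\ge\log\frac{R}{R-C_i}$, and does not if $\mu_i<\log\frac{R}{R-C_i}$.
\end{prop}

The upper bound is the value $p_i$ would take if the number of informed opportunities were Poisson. The substance is the lower bound: no network can correlate who hears strongly enough to fall far short of that benchmark. As $\beta\to0$ the bounds coincide, uniformly over networks. For large $\beta$, the order of $c(\beta)$ is best possible.\footnote{Take one potential rewarder, with $o=1$ and $r=\beta$. Then $\mu_i=\beta(1-1/e)$, but $1-p_i\ge1/e$.}

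This makes reach a measure of social capital that is comparable across very different communities. It can also be estimated without mapping the network, by asking potential rewarders whether they have heard.

\paragraph{Sketching the proof to Proposition \ref{prop:reach}.} Call the connection between two nodes \emph{fragile} if it exists, but removing one link would break it. First, I show that in any network where the nodes are disconnected with probability $q$,
\[
\P(\text{fragile})\ge q\log(1/q).
\]
Second, I apply this to the connection between sightings and opportunities. A counting argument shows that a fixed share of fragile outcomes have exactly one informed opportunity. Third, the probability of exactly one informed opportunity is the rate at which $q$ falls as opportunities are scaled up. This gives a differential inequality, which I integrate from zero.

\medskip
With Langtry's audiences, one statistic describes the whole community. Let $\chi$ be the expected size of the component of $G$ containing a uniformly chosen agent.

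\begin{prop}\label{prop:chi}
Assume Conditions \ref{c:sparse} and \ref{c:aud}, and let $\kappa=n^{2\alpha-1}\chi$. There is a constant $K$ such that, for all $i$ and $t$,
\[
K^{-1}\min\{\kappa,\sqrt\kappa\}\ \le\ -\log(1-p_i)\ \le\ K\kappa .
\]
So along any sequence of communities, $p_i\to1$ if and only if $\chi/n^{1-2\alpha}\to\infty$, and $p_i\to0$ if and only if $\chi/n^{1-2\alpha}\to0$.
\end{prop}

A giant component makes $\chi$ of order $n$, and so is sufficient for provision. But it is not necessary. And if all components are at most of order $n^{2/3}$ and $\alpha<\frac16$, as in Langtry's case without a giant component, then $\kappa\to0$.

\subsection{Choosing Time}
Agents gain from others' contributions, so they have a reason to keep the network connected. In a general network, a well-placed individual can matter even when $n$ is large. Still, the total response is bounded.

\begin{prop}\label{prop:time}
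Assume Condition \ref{c:sparse}. There is a constant $K$ such that, in every equilibrium, $t\ge\hat t$ almost surely and $\sum_i\E(t_i-\hat t_i)^2\le K$. Further, for all $i$,
\[
p_i(\hat t\,)\ \le\ \E p_i(t)\ \le\ \frac{K}{\log(1/p_i(\hat t\,))}.
\]
\end{prop}

So if private motives alone would make rewards very unlikely, no equilibrium makes them likely.

\paragraph{Sketching the proof to Proposition \ref{prop:time}.} An agent's extra time is bounded by her influence on reward probabilities. Links are noisy, so the squares of these influences have a bounded sum. The equilibrium network is then statistically close to the one formed at $\hat t$.

\section{Technology and the social fabric}\label{sec:tech}
As $\pi$ rises, agents withdraw from the community. The next result shows that the resulting loss of incentives is typically sudden, and common to everyone.

\begin{prop}\label{prop:tear}
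Assume Conditions \ref{c:sparse} and \ref{c:aud}, and fix $\varepsilon\in(0,\frac12)$. There is a constant $K_\varepsilon$ with the following property. For every $n$ and $A$ there are cut-offs $0\le\pi^-(\alpha)\le\pi^+(\alpha)\le1$ such that:

(i) \ \ if $\pi<\pi^-(\alpha)$, then $\E p_i\ge1-\varepsilon$ for all $i$ in every equilibrium,

(ii) \ if $\pi>\pi^+(\alpha)$, then $\E p_i\le\varepsilon$ for all $i$ in every equilibrium,

(iii) $\displaystyle\int_0^{1/2}\big[\pi^+(\alpha)-\pi^-(\alpha)\big]\,d\alpha\le\frac{K_\varepsilon}{\log n}$.
\end{prop}

Across the window, the expected share of contributors falls from about $F(R)$ to about $F(0)$. By part (iii), the window is wider than $\delta$ only for a set of exponents $\alpha$ with measure at most $K_\varepsilon/(\delta\log n)$. It may sit at an end of $[0,1]$, as some communities always provide and others never do.

The intuition is that incentives are intermediate only when reach is of order one. Reach grows at least in proportion to the audience. So each level of technology can be intermediate for only a narrow band of audience sizes.

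\subsection{Welfare}
Let $V=\bar BR\max_{[0,R]}F'$.

\begin{prop}\label{prop:welfare}
In the setting of Proposition \ref{prop:tear}, take any equilibria at $\pi<\pi^-(\alpha)$ and at $\pi'>\pi^+(\alpha)$. Every agent's expected utility is lower at $\pi'$ by at least
\[
\underline B\,[F(R)-F(0)]-(2V+R)\varepsilon-L(\pi'-\pi).
\]
\end{prop}

When $\varepsilon$ is small and the window is narrow, an innovation that just crosses it harms everyone, including those who use it.

\subsection{Exceptions}
The qualifications in Proposition \ref{prop:tear} are needed.

\begin{rem}\label{rem:tight}
For small $\varepsilon$: (a) there are arbitrarily large communities whose window at $\alpha=\frac14$ is all of $[0,1]$, and (b) there are arbitrarily large communities for which the integral in (iii) must be of order $1/\log n$.
\end{rem}

The first example consists of separate villages whose size matches the audience. The second is a hierarchy.

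\section{Interpreting the assumptions}\label{sec:interp}

\paragraph{Independent links.} A link is a conversation. Only conversations are independent. The friendships behind them are recorded in $A$ and may arise from any process. Proposition \ref{prop:reach} therefore applies to any realised friendship network, with or without frictions. Relative to Langtry, I also use Poisson audiences and a smooth cost distribution.

\paragraph{Observers and rewarders.} Assumption \eqref{eq:beta} cannot be dropped. Take two connected groups, joined by one link with probability $\frac12$. Put all sightings in one group and all opportunities in the other. Reach can be arbitrarily large, but $p_i\le\frac12$.

\paragraph{Two-way talk.} Nor can links be one-way. Suppose half the community reports to $j$, who tells $l$ with probability $\frac12$, and $l$ broadcasts to the other half. Under Condition \ref{c:aud}, reach diverges while $p_i\to\frac12$.

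\section{Extending the results}\label{sec:gen}

\subsection{Multiple membership}
The sets $\mathcal N_i$ are arbitrary, so Proposition \ref{prop:reach} already covers overlapping communities. For example, let $i$ belong to two communities, each with $n$ other members. Her audience lies in the first, with $o_{ij}=r_{ij}=n^{\alpha-1}$ and $\alpha\in(0,\frac12)$. The first community has no internal links, and the second has a giant component. Langtry notes that one cross-community link per person is enough to sustain contributions.

Reach gives the exact requirement. Let each cross pair be linked with probability $\eta/n$, where $\eta\le1$. To hear second-hand, a member of the first community needs a cross link, and so does some other member with a sighting. Hence $\mu_i\le n^{2\alpha-1}+(\eta n^\alpha)^2$. Conversely, each member links to the giant component with probability of order $\eta$, so $\mu_i$ is at least of order $\eta n^\alpha$ once $\eta n^\alpha\ge1$. Therefore $p_i\to1$ if and only if $\eta n^\alpha\to\infty$.

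\subsection{Rewards that need many people}
Some rewards, such as election to a local office, require many people to have heard. Reach governs these too. Let $Y_i$ be the number of opportunities held by informed agents, so that $\E Y_i=\mu_i$.

\begin{rem}\label{rem:tails}
In every network:

(a) $\P\big(Y_i\le(1-\delta)\mu_i\big)\le\exp\big(-\delta^2\mu_i/(2+4\beta)\big)$ for $\delta\in(0,1]$,

(b) the sum $S$ of squared component sizes satisfies $\P(S\le\delta\,\E S)\le e^{-1/(500\delta)}$ for $\delta\in(0,\frac1{100}]$.
\end{rem}

Part (b) is an exponential counterpart, for $S$, of the lower tail bound that Hutchcroft (2021) proves for the largest component. That bound is linear in $\delta$.

\section{Conclusion}\label{sec:conc}
When talk is two-way and rewarders can also observe, the expected number of rewarders who hear determines the strength of reputational incentives in any network. Sudden collapse, and its welfare cost, then follow without random matching. The results do not give a formula for where a particular network tears. They identify what must be measured to find out. The best possible constant in Proposition \ref{prop:reach} remains open.

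\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aldous, D. (2016). The incipient giant component in bond percolation on general finite weighted graphs. arXiv:1604.06741.

Alimohammadi, Y., C. Borgs and A. Saberi (2023). Locality of random digraphs on expanders. \emph{Annals of Probability} 51.

Al-Najjar, N. and R. Smorodinsky (2000). Pivotal players and the characterization of influence. \emph{Journal of Economic Theory} 92.

Banerjee, A., A. Chandrasekhar, E. Duflo and M. Jackson (2013). The diffusion of microfinance. \emph{Science} 341.

van den Berg, J. and H. Kesten (1985). Inequalities with applications to percolation and reliability. \emph{Journal of Applied Probability} 22.

Boucheron, S., G. Lugosi and P. Massart (2013). \emph{Concentration Inequalities}. Oxford University Press.

Breza, E. and A. Chandrasekhar (2019). Social networks, reputation, and commitment: evidence from a savings monitors experiment. \emph{Econometrica} 87.

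Christoph, M., P. Morawski and Y. Wigderson (2026). The critical probability for percolation on finite graphs. arXiv:2608.19145.

Coleman, J. (1988). Social capital in the creation of human capital. \emph{American Journal of Sociology} 94.

Dewan, V. and S. Muirhead (2023). Upper bounds on the one-arm exponent for dependent percolation models. \emph{Probability Theory and Related Fields} 185.

Gladkov, N. (2024). Percolation inequalities and decision trees. arXiv:2408.08457.

Glicksberg, I. (1952). A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proceedings of the American Mathematical Society} 3.

Hartarsky, I., F. Severo and A. Teixeira (2026). Weighted isoperimetry implies percolation. arXiv:2609.07768.

Hutchcroft, T. (2021). Power-law bounds for critical long-range percolation below the upper-critical dimension. \emph{Probability Theory and Related Fields} 181.

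Jackson, M., T. Rodriguez-Barraquer and X. Tan (2012). Social capital and social quilts: network patterns of favor exchange. \emph{American Economic Review} 102.

Janson, S. (1990). Poisson approximation for large deviations. \emph{Random Structures \& Algorithms} 1.

Langtry, A. (2025). More connection, less community: network formation and local public goods provision. arXiv:2504.06872.

McDiarmid, C. (1980). Clutter percolation and random graphs. \emph{Mathematical Programming Study} 13.

Wolitzky, A. (2013). Cooperation with network monitoring. \emph{Review of Economic Studies} 80.

\endgroup

\appendix
\section{Proofs}\label{sec:proofs}

\subsection*{A Lemma on fragile connections}

\begin{lem}\label{lem:fragile}
Take a finite multigraph, directed or undirected, whose links are open independently with arbitrary probabilities. Let $q$ be the probability that there is no open path from $\sigma$ to $\tau\neq\sigma$. Call a configuration \emph{fragile} if there is such a path, and some one link lies on every such path. Then $\P(\text{fragile})\ge q\log(1/q)$.
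\end{lem}

The bound is sharp for every $q$: equality holds in the limit of a Poisson number of direct links. The van den Berg--Kesten inequality gives only $q(1-q)$. Step 1 below is an argument of McDiarmid (1980). Step 4 is in the spirit of Shearer's inequality (see Boucheron et al., 2013), and tracks relative entropy along an exploration as in Dewan and Muirhead (2023).

\medskip\noindent\emph{Proof.} By continuity, assume that all link probabilities lie in $(0,1)$.

\paragraph{Step 1: reduction to directed graphs.} The \emph{minimum cut} is the least number of open arcs leaving a set that contains $\sigma$ but not $\tau$. It is $0$ when there is no path, and $1$ exactly when the configuration is fragile. An undirected link $\{u,v\}$ acts as two opposite arcs that open together. I claim that making these arcs independent leaves the law of the minimum cut unchanged.

Fix all other arcs, and consider the minimising sets when both arcs are closed. Opening one or both arcs raises the minimum by one if an opened arc leaves every minimiser, and otherwise has no effect. Cut sizes are submodular, so minimisers are closed under intersection. Hence if they all separate $u$ from $v$, they all contain the same one of the two. So the minimum cut depends on at most one of the two arcs, which proves the claim. Treating links in turn, we may assume the graph is directed.

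\paragraph{Step 2: first bottlenecks.} For an arc $f$, let $U_f$ be the set of nodes reachable from $\sigma$ by open arcs other than $f$. Call a node \emph{secure} if it lies in $U_f$ for every $f$. Then:
\begin{quote}
$(*)$ If $u$ is reachable but not secure, exactly one arc $f$ has both a secure tail and $u\notin U_f$.
\end{quote}
To see this, fix a simple open path to $u$. Every $f$ with $u\notin U_f$ lies on it. Let $f_1$ be the first. Suppose its tail were outside some $U_g$. Then $g$ would come earlier on the path. Also $u\notin U_g$, since every path to $u$ visits that tail. This contradicts the choice of $f_1$, so its tail is secure. The tail of any later arc leads to $u$ without using $f_1$. So it lies outside $U_{f_1}$, and is not secure.

\paragraph{Step 3: cells.} Suppose that in a configuration $\omega$ the tail of $f$ is secure and $\tau\notin U_f$. Call an arc \emph{free} if it is $f$, or if its tail is outside $U_f$. The configurations that agree with $\omega$ on all other arcs form a \emph{cell} with label $f$. Cells with different labels count as distinct.

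The set $U_f$ is the same throughout the cell. The tail of $f$ also stays secure, because a simple open path to it uses no free arc. So a configuration lies in a cell labelled $f$ if and only if the tail of $f$ is secure and $\tau\notin U_f$, and it then lies in only one. Let $\D$ be the event that $\tau$ is not reachable. Two facts follow.

\begin{itemize}
\item[(F1)] A configuration outside $\D$ lies in exactly one cell if it is fragile, and in none otherwise.
\item[(F2)] If $\omega\in\D$ and the tail $u$ of an arc $g$ is reachable, then $\omega$ lies in exactly one cell in which $g$ is free.
\end{itemize}
(F1) is $(*)$ applied to $\tau$. For (F2), $g$ is free if the label is $g$, or is some $f$ with $u\notin U_f$. If $u$ is secure, the first case occurs and the second cannot. If $u$ is not secure, the first case cannot occur, and by $(*)$ the second occurs exactly once.

\paragraph{Step 4: entropy.} Reveal arcs one at a time. At each stage take the first unrevealed arc, in a fixed order, whose tail is reachable through revealed open arcs. Stop when none is left. The final history determines whether $\D$ occurs. Identify each non-final history $h$ with the event that it occurs, and let $g_h$ be the arc revealed next. For an event $H$, define
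\[
I_h(H)=\P(h\cap H)\,\kl\big(\P(g_h\text{ open}\mid h\cap H)\ \big\|\ \P(g_h\text{ open})\big).
\]
Here $\kl$ is the relative entropy between Bernoulli laws, and $I_h(H)=0$ if $\P(h\cap H)=0$.

Conditioning on an event of probability $q$ has relative entropy $\log(1/q)$. So the chain rule for relative entropy, applied to the final history, gives
\begin{equation}\label{eq:chain1}
q\log(1/q)=\sum_h I_h(\D).
\end{equation}
Now do the same under $\P(\cdot\mid E)$, for a cell $E$. Free arcs remain independent with their original probabilities. Other arcs are deterministic and contribute nothing. Hence
\begin{equation}\label{eq:chain2}
\sum_{h:\ g_h\text{ free in }E}I_h(E\cap\D)=\P(E\cap\D)\log\frac{\P(E)}{\P(E\cap\D)}\le\P(E\setminus\D),
\end{equation}
using $\log y\le y-1$. On $h$, the tail of $g_h$ is reachable. So by (F2), the cells in which $g_h$ is free partition $h\cap\D$. As $\kl$ is convex in its first argument,
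\[
I_h(\D)\le\sum_{E:\ g_h\text{ free in }E}I_h(E\cap\D).
\]
Sum over $h$ and use \eqref{eq:chain1} and \eqref{eq:chain2}. This gives $q\log(1/q)\le\sum_E\P(E\setminus\D)$, which equals $\P(\text{fragile})$ by (F1). \hfill$\qed$

\subsection*{Proof of Proposition \ref{prop:reach}}
Drop the index $i$, and assume $\mu>0$, since otherwise $p=0$. Let $W$ be the sum of $r_j$ over informed agents, so $\E W=\mu$. Scale the opportunity rates to $\theta r_j$. The probability of no reward is then $q(\theta)=\E e^{-\theta W}$. Jensen's inequality gives $q(1)\ge e^{-\mu}$, which is the upper bound on $p$.

For the lower bound, fix $\theta\in(0,1/\beta)$. Let $Y$ count the opportunities held by informed agents. Given $W$, it is Poisson with mean $\theta W$, so
\begin{equation}\label{eq:one}
\P(Y=1)=\E[\theta We^{-\theta W}]=-\theta q'(\theta).
\end{equation}

\paragraph{Step 1: applying the Lemma.} Add nodes $\sigma$ and $\tau$. Give each agent one link to $\sigma$ per sighting, and one link to $\tau$ per opportunity. A reward is paid exactly when $\sigma$ and $\tau$ are connected. Poisson counts are limits, in total variation, of binomial numbers of parallel links. So Lemma \ref{lem:fragile} gives
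\begin{equation}\label{eq:frag}
q(\theta)\log(1/q(\theta))\le\P(\text{fragile}).
\end{equation}

\paragraph{Step 2: describing fragile outcomes.} Call sightings and opportunities \emph{marks}. Call a component of $G(i)$ \emph{mixed} if it holds both kinds. Attach each mark to its holder as a new leaf. For a component whose set of marks is $X$, call a non-empty proper subset $J\subset X$ a \emph{side} if deleting one link, possibly a leaf link, separates $J$ from $X\setminus J$.

Two mixed components would give two link-disjoint paths from $\sigma$ to $\tau$. So in a fragile outcome exactly one component is mixed. The indispensable link separates its sightings from its opportunities, so the opportunities form a side.

Each mark $m$ belongs to at most $k$ sides of size $k$. Indeed, the parts of a connected graph that single links cut off from $m$ are nested or disjoint. So the complements of these sides, having equal size $|X|-k\ge1$, are disjoint subsets of $X\setminus\{m\}$. Their number is at most $(|X|-1)/(|X|-k)\le k$.

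\paragraph{Step 3: comparing with a single opportunity.} Condition on $G(i)$ and on the positions of all marks, but not their kinds. Kinds are then independent. A mark $m$ held by $j$ is an opportunity with odds $z_m=\theta r_j/o_j\le\theta\beta$. In a component with $|X|\ge2$, the probability that the set of opportunities equals $J$ is proportional to $\prod_{m\in J}z_m$. By Step 2,
\[
\sum_{\text{sides }J}\ \prod_{m\in J}z_m
\ \le\ \sum_{k\ge1}\frac{(\theta\beta)^{k-1}}{k}\sum_{\substack{\text{sides }J\\|J|=k}}\ \sum_{m\in J}z_m
\ \le\ \frac{1}{1-\theta\beta}\sum_{m\in X}z_m .
\]
The final sum corresponds to this component being mixed with exactly one opportunity. Multiply by the constant of proportionality, and by the probability that no other component is mixed. Then sum over components and remove the conditioning. This gives
\begin{equation}\label{eq:count}
\P(\text{fragile})\le\frac{\P(Y=1)}{1-\theta\beta}.
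\end{equation}

\paragraph{Putting things together.} The last step is a version of Herbst's argument (see Boucheron et al., 2013). Let $\ell=-\log q$. By \eqref{eq:one}, \eqref{eq:frag} and \eqref{eq:count},
\[
\frac{\ell'(\theta)}{\ell(\theta)}\ge\frac1\theta-\beta .
\]
So $\ell(\theta)e^{\beta\theta}/\theta$ is weakly increasing on $(0,1/\beta)$. Its limit at zero is $\ell'(0)=\mu$. By continuity,
\begin{equation}\label{eq:laplace}
\ell(\theta)\ge\mu\,\theta e^{-\beta\theta}\qquad\text{for }0\le\theta\le1/\beta .
\end{equation}
If $\beta\le1$, take $\theta=1$. If $\beta>1$, use $\ell(1)\ge\ell(1/\beta)\ge\mu/(e\beta)$. \hfill$\qed$

\subsection*{A Lemma on audience size}
Let $\varphi(y)=y(1-e^{-y})$. Summing over components $\C$ of $G$, define
\[
\Phi(s)=\E\sum_{\C}\varphi(s|\C|),\qquad \kappa(s)=s^2\,\E\sum_{\C}|\C|^2=s^2n\chi .
\]

\begin{lem}\label{lem:phi}
(a) $\Phi$ is weakly increasing in every link probability, and $y\Phi(s)\le\Phi(ys)\le y^2\Phi(s)$ for $y\ge1$.

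(b) Under Conditions \ref{c:sparse} and \ref{c:aud}, with $s=n^{\alpha-1}$, we have $\Phi(s)/(2(D+1)b^2)\le\mu_i\le b^2\Phi(s)$.

(c) $\min\{\kappa/16,\sqrt{\kappa/16}\}\le\Phi\le\kappa$.
\end{lem}

\noindent\emph{Proof.} \textbf{(a)} The ratio $\varphi(y)/y$ is increasing and $\varphi(y)/y^2$ is decreasing. This gives the scaling bounds. It also makes $\varphi$ superadditive, so merging components raises the sum.

\textbf{(b)} Let $\Phi_{-i}$ be defined as $\Phi$ is, but on $G(i)$. Reach is the expected sum, over components of $G(i)$, of $(\sum_{j\in\C}r_{ij})(1-\exp(-\sum_{j\in\C}o_{ij}))$. So it lies between $\Phi_{-i}(s/b)$ and $\Phi_{-i}(bs)$. By (a), it is within a factor $b^2$ of $\Phi_{-i}(s)$. Superadditivity gives $\Phi_{-i}\le\Phi$.

Conversely, adding $i$ with $d$ links merges at most $d+1$ components, one of which is $\{i\}$. Subadditivity of $1-e^{-y}$ and Chebyshev's sum inequality give $\varphi(y_1+\dots+y_k)\le k\sum_l\varphi(y_l)$. The term for $\{i\}$ is no larger than that of any other component. So adding $i$ multiplies the sum by at most $2(d+1)$. Since $d$ is independent of the other links and has mean at most $D$, we get $\Phi\le2(D+1)\Phi_{-i}$.

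\textbf{(c)} The upper bound follows from $\varphi(y)\le y^2$. For the lower bound, give each agent an independent Poisson number of tokens with mean $s$. Let $X_\C$ be the number in $\C$. Let $M=\sum_\C\lfloor X_\C/2\rfloor$ and $\rho=\P(M\ge1)$. Then $\rho\le\frac12\E\sum_\C X_\C\mathbf 1\{X_\C\ge2\}=\Phi/2$.

An even number of tokens in a connected graph can be paired along link-disjoint paths. (Minimise total length. Two paths sharing a link could be re-paired and shortened.) The van den Berg--Kesten inequality says that, for independent binary variables, an increasing event of probability $\rho$ has $k$ disjoint witnesses with probability at most $\rho^k$. After binomial approximation of the tokens, it gives $\P(M\ge k)\le\rho^k$. Hence
\[
\kappa=\E\sum_\C X_\C(X_\C-1)\le\E[2M(2M+1)]\le\sum_{k\ge1}8k\rho^k=\frac{8\rho}{(1-\rho)^2}.
\]
If $\Phi\le1$, the right side is at most $16\Phi$. So $\Phi\ge\min\{\kappa/16,1\}$. If $\kappa>16$, apply this at $s/y$ with $y=\sqrt{\kappa/16}$, and use (a) to get $\Phi(s)\ge y$. \hfill$\qed$

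\subsection*{Proof of Proposition \ref{prop:chi}}
Condition \ref{c:aud} implies \eqref{eq:beta} with $\beta=b^2$. Combine Proposition \ref{prop:reach} with parts (b) and (c) of Lemma \ref{lem:phi}. \hfill$\qed$

\subsection*{Proof of Proposition \ref{prop:time}}
Generate links from independent Poisson counts $Z_{lm}$ with means $\lambda_{lm}=a_{lm}t_lt_m$. A link is present when its count is positive.

\paragraph{Step 1: influences are small.} The derivative of $p_j$ in a direction $v$ is the covariance of the reward indicator with $\sum_{l<m}Z_{lm}(v_l/t_l+v_m/t_m)$. By Condition \ref{c:sparse}, this sum has variance at most $2D\|v\|^2/\underline t^2$. The indicator has variance at most $\frac14$. So $\|\nabla p_j\|\le\sqrt{2D}/(2\underline t)$. Hence $\bar p=\frac1{n-1}\sum_jp_j$ satisfies $\|\nabla\bar p\|^2\le2D/\underline t^2$.

\paragraph{Step 2: extra time is small.} Given $t$, each $j$ contributes independently with probability $F(Rp_j(t))$. Let $\mathcal B_i$ be the resulting expectation of $B(\bar x_{-i})$. Its derivative in each $p_j$ lies in $[0,V/(n-1)]$. Each $p_j$ is weakly increasing in $t$, and $p_i$ does not depend on $t_i$. So $0\le\partial\mathcal B_i/\partial t_i\le V\,\partial\bar p/\partial t_i$, and any $t_i<\hat t_i$ is strictly dominated. This gives $t\ge\hat t$ and $p_i(t)\ge p_i(\hat t\,)$.

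At a best response $t_i>\hat t_i$, the left derivative of expected utility is non-negative, while $\partial w_i/\partial t_i\le-\gamma(t_i-\hat t_i)$. So $\gamma(t_i-\hat t_i)\le V\,\E[\partial\bar p/\partial t_i\mid t_i]$ almost surely. Square, apply Jensen's inequality, and sum over $i$:
\[
\E\|t-\hat t\|^2\le(V/\gamma)^2\,\E\|\nabla\bar p\|^2\le2DV^2/(\gamma\underline t)^2 .
\]

\paragraph{Step 3: rare rewards stay rare.} The relative entropy of a Poisson law with mean $\lambda$ from one with mean $\hat\lambda$ is at most $(\lambda-\hat\lambda)^2/\hat\lambda$. Summing over pairs, the relative entropy of the counts at $t$ from those at $\hat t$ is at most $2D\|t-\hat t\|^2/\underline t^2$. By the data processing inequality, it is at least
\[
\kl\big(p_i(t)\,\|\,p_i(\hat t\,)\big)\ge p_i(t)\log(1/p_i(\hat t\,))-\log2 .
\]
Take expectations and use Step 2. (If $p_i(\hat t\,)=0$, then $p_i(t)=0$ for all $t$.) \hfill$\qed$

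\subsection*{Proof of Proposition \ref{prop:tear}}
Write $\Phi(\alpha,\pi)$ for $\Phi(n^{\alpha-1})$ at $t=\hat t(\pi)$. It is weakly decreasing in $\pi$. By Propositions \ref{prop:reach} and \ref{prop:time} and Lemma \ref{lem:phi}(b), there is a constant $\Lambda>1$, depending on $\varepsilon$, with two properties. If $\Phi>\Lambda$, then $p_i(t)\ge1-\varepsilon$ for all $i$ and all $t\ge\hat t(\pi)$. If $\Phi<1/\Lambda$, then $\E p_i\le\varepsilon$ for all $i$ in every equilibrium.

Let $\pi^-=\sup\{\pi:\Phi>\Lambda\}$ and $\pi^+=\inf\{\pi:\Phi<1/\Lambda\}$, with $\sup\emptyset=0$ and $\inf\emptyset=1$. Parts (i) and (ii) follow. Strictly between the cut-offs, $|\log\Phi|\le\log\Lambda$. By Lemma \ref{lem:phi}(a), raising $\alpha$ by $\delta$ raises $\log\Phi$ by at least $\delta\log n$. So for each $\pi$, the set of $\alpha$ with $\pi^-(\alpha)<\pi<\pi^+(\alpha)$ has measure at most $2\log\Lambda/\log n$. Fubini's theorem gives (iii). \hfill$\qed$

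\subsection*{Proof of Proposition \ref{prop:welfare}}
Let $v(p)=\E\max\{Rp-C_i,0\}$, which is increasing and $R$-Lipschitz. Let $\mathcal B^1$ and $\mathcal B^0$ be the values of $\mathcal B_i$ when all reward probabilities equal $1$ and $0$, respectively. Then $\mathcal B^1-\mathcal B^0\ge\underline B[F(R)-F(0)]$.

At $\pi$, agent $i$ could choose $\hat t_i(\pi)$. All reward probabilities would still be at least $1-\varepsilon$, by the choice of $\Lambda$. So her equilibrium utility is at least $\max w_i(\cdot,\pi)+v(0)+\mathcal B^1-V\varepsilon$. At $\pi'$ it is at most $\max w_i(\cdot,\pi)+L(\pi'-\pi)+v(0)+R\varepsilon+\mathcal B^0+V\varepsilon$. Subtracting gives the result. \hfill$\qed$

\subsection*{Proof of Remark \ref{rem:tight}}
\textbf{(a)} Take $\sqrt n$ separate villages of size $\sqrt n$. Within each, set $a_{jl}=D/\sqrt n$, where $D\underline t^2>1$. For every $t$, each village contains a supercritical Erd\H{o}s--R\'enyi graph, so $\chi$ is of order $\sqrt n$. At $\alpha=\frac14$, Proposition \ref{prop:chi} then bounds $p_i$ away from $0$ and $1$, uniformly in $t$.

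\textbf{(b)} Take a complete binary tree of depth $d$, with $a_{jl}=3$ on its edges and zero elsewhere. Let $\hat t_i(\pi)=1-2\pi/3$ and $\alpha\in[\frac14,\frac13]$. At $\hat t(0)$ the link probability exceeds $0.95$. The root's component then has mean size at least $1.9^d$, so $\chi\ge1.9^{2d}/n$ and $\kappa\to\infty$. At $\hat t(1)$ the link probability is below $0.3$, so $\chi$ is bounded and $\kappa\to0$. Thus $\hat p(\pi)=p_i(\hat t(\pi))$ tends to $1$ at $\pi=0$ and to $0$ at $\pi=1$.

Take any cut-offs satisfying (i) and (ii), and let $K$ be the constant in Proposition \ref{prop:time}. That result and continuity give $\hat p(\pi^-)\ge e^{-2K}$ and $\hat p(\pi^+)\le\varepsilon$ for large $n$. Every path has at most $2d$ links. So retaining each link with probability $y$ multiplies $p_i$ by at least $y^{2d}$. Hence $\log\hat p$ is Lipschitz in $\pi$ with a constant of order $\log n$. For $\varepsilon<e^{-2K}$, the window therefore has width at least of order $1/\log n$ for every $\alpha\in[\frac14,\frac13]$. \hfill$\qed$

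\subsection*{Proof of Remark \ref{rem:tails}}
\textbf{(a)} By \eqref{eq:laplace}, $\ell(\theta)\ge\mu\theta(1-\beta\theta)$, and this is trivial for $\theta>1/\beta$. So for $y\ge0$,
\[
\E e^{-yY_i}=q(1-e^{-y})\le\exp\big(-\mu_i[y-(\tfrac12+\beta)y^2]\big).
\]
Apply Markov's inequality with $y=\delta/(1+2\beta)$.

\textbf{(b)} Let $y=1/(32e\delta)\ge1$. Give every node sighting and opportunity rates $s$, where $s^2\E S=16y^2$. Reach is then $\Phi(s)$, which is at least $y$ by Lemma \ref{lem:phi}(c). So $1-p\le e^{-y/e}$ by Proposition \ref{prop:reach}. Its other bound, applied to each realised network, gives
\[
1-p\ge\E e^{-s^2S}\ge e^{-16\delta y^2}\,\P(S\le\delta\,\E S).
\]
Hence $\P(S\le\delta\,\E S)\le\exp(-1/(64e^2\delta))$, and $64e^2<500$. \hfill$\qed$

\end{document}
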